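\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}

\newcommand{\ca}{\mathcal}
\newcommand{\eps}{\varepsilon}

\title{Edge colorings of regular graphs with small circular flow number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mattiolo and Steffen proved that, for every $t\ge1$, the circular flow numbers of the $(2t+1)$-regular class $2$ graphs have infimum $2+\frac{2}{2t-1}$. For $t\ge2$ they found the same infimum for the $(2t+1)$-regular class $1$ graphs which cannot be made bipartite by deleting a perfect matching. We give a short, self-contained proof of both statements. It uses one family of cubic graphs, each with one explicit flow and two perfect matchings.
\end{abstract}

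\section{Introduction}

All graphs are finite and loopless, and parallel edges are allowed. A $k$-regular graph is \emph{class $1$} if it has a proper edge-coloring with $k$ colors, and \emph{class $2$} otherwise. In such a coloring every color class is a perfect matching.

A \emph{flow} is an orientation together with real values on the edges such that inflow equals outflow at every vertex. It is a \emph{nowhere-zero $r$-flow} if its values lie in $[1,r-1]$. The \emph{circular flow number} $\phi_c(G)$ is the infimum of all $r$ for which $G$ has a nowhere-zero $r$-flow.

Steffen extended Tutte's characterization of the cubic graphs with a nowhere-zero $4$-flow to all odd degrees. We need one direction of his result. For completeness, the appendix proves it in a few lines.

\begin{teo}[\cite{Stef}]\label{teo:lower}
Let $t\ge1$. If a $(2t+1)$-regular graph $G$ has a nowhere-zero $(2+\frac{2}{2t-1})$-flow, then $G-F$ is bipartite for some perfect matching $F$ of $G$. In particular, $G$ is class $1$.
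\end{teo}

Let $\ca G_{2t+1}$ be the set of $(2t+1)$-regular class $1$ graphs without such a perfect matching $F$. Write $\Phi^{(1)}(2t+1)$ for the infimum of $\phi_c$ over $\ca G_{2t+1}$, and $\Phi^{(2)}(2t+1)$ for its infimum over the $(2t+1)$-regular class $2$ graphs. The set $\ca G_3$ is empty, since any two color classes form a bipartite graph. The main theorem of Mattiolo and Steffen says that the constant in Theorem~\ref{teo:lower} is best possible. Its second part had been conjectured in \cite{Stef}.

\begin{teo}[\cite{MS}]\label{teo:main}
$\Phi^{(1)}(2t+1)=2+\frac{2}{2t-1}$ for every $t\ge2$, and $\Phi^{(2)}(2t+1)=2+\frac{2}{2t-1}$ for every $t\ge1$.
\end{teo}

The proof in \cite{MS}, the only earlier one we know of, adds copies of a perfect matching to a cubic graph whose circular flow number is close to $4$. This idea goes back to \cite{Stef}, and we use it too. For class~$1$, the cubic graphs in \cite{MS} are the Flower snarks, and the edge-coloring comes from an induction with a case analysis. For class~$2$, they are iterated dot products of Blanu\v sa snarks, on which flows, families of circuits and matchings are built by induction. The argument also uses Jaeger's theorem on balanced valuations and a theorem of Gr\"unewald and Steffen \cite{GS}.

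In Section~\ref{sec:proof} we prove Theorem~\ref{teo:main} without these inductions and without these two theorems. Our cubic graph is a ring of identical blocks joined to its mirror image. One formula gives the flow on every block, and the same graph and flow serve both parts of the theorem. The counterexamples in \cite{MS} to the conjectured upper bound $2+\frac2t$ for class $1$ graphs are an independent result, which we do not treat.

The block is the Petersen graph minus two adjacent vertices, familiar from the dot product \cite{Isaacs}. Its coloring property is classical for $t=1$ and follows from \cite{GS} in general; we check it directly. Goedgebeur, Mattiolo and Mazzuoccolo \cite{GMM} used this block to construct snarks with circular flow number $4+\frac1n$. The idea of spreading one unit of flow over $n$ routes appears there and in \cite{MS}.

\section{Regular graphs with circular flow number close to $2+\frac{2}{2t-1}$}\label{sec:proof}

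For a perfect matching $M$ of $G$, let $G+kM$ be obtained from $G$ by adding $k$ new parallel copies of each edge of $M$. Given a nowhere-zero $r$-flow on a cubic graph, call a vertex \emph{black} if it has two outgoing edges and \emph{white} if it has two incoming edges. The first lemma is the matching step of \cite{Stef,MS}, with a direct proof in place of balanced valuations.

\begin{lem}\label{lem:lift}
Let $G$ be a cubic graph with a nowhere-zero $(4+\eps)$-flow, where $\eps\ge0$. Let $M$ be a perfect matching each of whose edges has a black and a white end. Then, for every $t\ge1$,
\[
\phi_c\bigl(G+(2t-2)M\bigr)\le 2+\frac{2+\eps}{2t-1}.
\]
\end{lem}

\begin{proof}
Add $2t-2$ to the value of every edge of $G$. Now every black vertex has net outflow $2t-2$, and every white vertex has net inflow $2t-2$. For each edge of $M$, direct $t-1$ of its new copies towards the black end with value $2t+1$, and the other $t-1$ towards the white end with value $2t-1$. This restores the balance at every vertex. All values lie in $[2t-1,\,2t+1+\eps]$, and it remains to divide them by $2t-1$.
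\end{proof}

\subsection{One family of cubic graphs for both classes}

\subsubsection*{Construction of $G_n$}

A \emph{block} consists of two disjoint paths $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$ and the four \emph{spokes}
\[
a_1b_2,\qquad a_2b_4,\qquad a_3b_1,\qquad a_4b_3.
\]
Let $n\ge1$. Take disjoint blocks $B_1,\dots,B_n$ and a further vertex $u$, and connect them in a ring by edges $e_0,\dots,e_n$:
\begin{itemize}
\item $e_0$ joins $u$ to $a_1$ of $B_1$;
\item $e_i$ joins $a_4$ of $B_i$ to $a_1$ of $B_{i+1}$, for $0<i<n$;
\item $e_n$ joins $a_4$ of $B_n$ to $u$.
\end{itemize}
Call this graph $L$. Its vertices of degree $2$ are $u$ and the vertices $b_1,b_4$ of each block. Let $L'$ be a disjoint copy of $L$, where $v'$ denotes the copy of $v$. The cubic graph $G_n$ is obtained from $L\cup L'$ by adding the \emph{rung} $vv'$ for every vertex $v$ of degree $2$ in $L$. We use two perfect matchings of $G_n$:
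\begin{itemize}
\item $M_1$ consists of all rungs and the edges $a_1a_2$, $a_3a_4$, $b_2b_3$ of all $2n$ blocks;
\item $M_2$ consists of $uu'$ and the spokes of all $2n$ blocks.
\end{itemize}

\begin{lem}\label{lem:flow}
$G_n$ has a nowhere-zero $(4+\frac1n)$-flow for which every edge of $M_1\cup M_2$ has a black and a white end.
\end{lem}

\begin{proof}
Let $\eps=\frac1n$. Direct $e_0,\dots,e_n$ along the ring $u,B_1,\dots,B_n,u$, and give $e_i$ the value $2-i\eps$. Direct the rung at $u$ towards $u$, with value $1$. Then $u$ receives $1+1$ and sends $2$. For the block $B_i$, let $x\in[1+\eps,2]$ be the value of $e_{i-1}$, and use the following directions and values:
\begin{gather*}
{}\xrightarrow{\ x\ }a_1\xrightarrow{\ x+1\ }a_2\xrightarrow{\ x\ }a_3\xrightarrow{\ x+1\ }a_4\xrightarrow{\ x-\eps\ }{}\\[2pt]
b_1'\xrightarrow{\ 3\ }b_1\xrightarrow{\ 2\ }b_2\xrightarrow{\ 1\ }b_3\xrightarrow{\ 2+\eps\ }b_4\xrightarrow{\ 3+\eps\ }b_4'\\[2pt]
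b_2\xrightarrow{\ 1\ }a_1,\qquad a_2\xrightarrow{\ 1\ }b_4,\qquad b_1\xrightarrow{\ 1\ }a_3,\qquad a_4\xrightarrow{\ 1+\eps\ }b_3.
\end{gather*}
All values lie in $[1,3+\eps]$. At each of the eight vertices, the spoke makes up the difference between the other two values, so inflow equals outflow.

Give every edge of $L'$ the same value as its original in $L$ and the opposite direction. The edges entering $v'$ then correspond to the edges leaving $v$ and vice versa, rungs included. Hence we have a flow on $G_n$, and one of $v,v'$ is black while the other is white. In each block of $L$, the vertices $a_2,a_4,b_1,b_2$ are black and $a_1,a_3,b_3,b_4$ are white. The statement on $M_1\cup M_2$ follows.
\end{proof}

\subsubsection*{The class $1$ graphs}

\begin{lem}\label{lem:one}
$G_n+(2t-2)M_1$ is class $1$ for every $t\ge2$.
\end{lem}

\begin{proof}
The graph $G_n-M_1$ consists of a Hamiltonian circuit of $L$ and its copy in $L'$. This circuit has $8n+1$ edges and runs through each block in the order $a_1b_2b_1a_3a_2b_4b_3a_4$. Starting at $u$ with $e_0$, color its edges
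\[
1,2,3,4,2,1,3,\quad 2,4,\ 2,4,\ \dots,\ 2,4,
\]
and color its copy in the same way. This coloring is proper.

The two ends of each edge of $M_1$ see the same pair of colors. For rungs this holds by symmetry. In $B_1$ and its copy, the pairs at $a_1a_2$, $a_3a_4$ and $b_2b_3$ are $\{1,2\}$, $\{2,4\}$ and $\{2,3\}$, respectively. In the other blocks every vertex sees $\{2,4\}$. So each edge of $M_1$ and its $2t-2$ copies can take the remaining $2t-1$ colors of $\{1,\dots,2t+1\}$.
\end{proof}

\subsubsection*{The class $2$ graphs}

\begin{lem}\label{lem:two}
$G_n+(2t-2)M_2$ is class $2$ for every $t\ge1$. In particular, $G_n$ is class $2$.
\end{lem}

\begin{proof}
Suppose that there is a proper $(2t+1)$-edge-coloring. Since $e_0$ and $e_n$ meet at $u$, there is an $i$ such that $e_{i-1}$ and $e_i$ have different colors, say $\alpha$ and $\beta$. Exactly four edges leave $B_i$: the edge $e_{i-1}$ at $a_1$, the edge $e_i$ at $a_4$, and the rungs at $b_1$ and $b_4$. As $B_i$ has even order, every color class contains an even number of them. Thus one rung has color $\alpha$ and the other has color $\beta$.

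Assume that the rung at $b_1$ has color $\alpha$. The neighbors of $b_2$ are $a_1,b_1,b_3$, and the $\alpha$-edges at $a_1$ and $b_1$ leave $B_i$. So the $\alpha$-edge at $b_2$ goes to $b_3$. The neighbors of $b_3$ are $a_4,b_4,b_2$, so in the same way the $\beta$-edge at $b_3$ goes to $b_2$. But only one edge joins $b_2$ and $b_3$, a contradiction.

If the rung at $b_4$ has color $\alpha$, apply the same argument to $a_2$, with neighbors $a_1,b_4,a_3$, and to $a_3$, with neighbors $a_4,b_1,a_2$. It gives both colors to the single edge $a_2a_3$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
Both infima are at least $2+\frac{2}{2t-1}$ by Theorem~\ref{teo:lower}. For $j\in\{1,2\}$, the graph $H_j=G_n+(2t-2)M_j$ is $(2t+1)$-regular, and Lemmas~\ref{lem:lift} and~\ref{lem:flow} give
\[
\phi_c(H_j)\le 2+\frac{2}{2t-1}+\frac{1}{(2t-1)n}.
\]
By Lemma~\ref{lem:two}, $H_2$ is class $2$. For $t\ge2$, $H_1$ is class $1$ by Lemma~\ref{lem:one}.

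To see that $H_1\in\ca G_{2t+1}$ we argue as in \cite{MS}. Suppose that $H_1-F$ is bipartite for a perfect matching $F$. After exchanging parallel edges, we may assume that $F\subseteq E(G_n)$. Then $G_n-F$ consists of even circuits, so $G_n$ is class $1$, contrary to Lemma~\ref{lem:two}. Letting $n\to\infty$ proves both parts.
\end{proof}

\section*{Appendix}

We use two textbook facts (see \cite{Schrijver}). If an oriented graph has a flow with values between two given integers, then it has an integer flow within the same bounds. Regular bipartite graphs are class $1$ (K\H{o}nig's theorem).

\begin{proof}[Proof of Theorem~\ref{teo:lower}]
This is a condensed form of the argument in \cite{Stef}. Multiplying the flow by $2t-1$ and applying the first fact gives a flow $f$ with values in $\{2t-1,2t,2t+1\}$. For an edge $e$ at a vertex $v$, put $g(v,e)=f(e)-2t$ if $e$ leaves $v$, and $g(v,e)=2t-f(e)$ if $e$ enters $v$.

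Since $f$ is a flow and $v$ has odd degree, $s(v)=\sum_e g(v,e)$ is an odd multiple of $2t$. This sum has $2t+1$ terms from $\{-1,0,1\}$. Hence $s(v)=\pm2t$, exactly one term is $0$, and all other terms have the sign of $s(v)$. So the edges of value $2t$ form a perfect matching $F$. Every other edge $e=vw$ satisfies $g(v,e)=-g(w,e)\ne0$, and therefore $s(v)=-s(w)$. Thus $G-F$ is bipartite, and $G$ is class $1$ by the second fact.
\end{proof}

\end{document}
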